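\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\begin{center}
\textbf{\Large A One-site Characterization of Soliton Solutions for the
Non-autonomous Discrete-time Toda Lattice Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We prove a converse to the Casorati determinant formula for the
non-autonomous discrete-time Toda lattice equation. Within a class of
bounded real solutions with no decay in space, the $N$-soliton solutions are
exactly those which relax to the vacuum fast enough at a single lattice
site. The critical rate is given by a logarithmic integral, and it is
optimal for every admissible sequence of time steps.
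\end{abstract}

\section{Introduction}
The subject of this article is the non-autonomous discrete-time Toda lattice
equation
\begin{equation}\label{dTL}
A_n^{t+1}+B_n^{t+1}+\lambda_{t+1}=A_n^t+B_{n+1}^t+\lambda_t,\qquad
A_{n-1}^{t+1}B_n^{t+1}=A_n^tB_n^t,
\end{equation}
for two fields on $(n,t)\in\mathbb{Z}^2$, with a given sequence
$\lambda_t=\mu_t+\mu_t^{-1}$. It is due to Spiridonov and Zhedanov \cite{SZ}
and to Hirota \cite{Hir}, and it expresses the compatibility of the linear
system
\begin{equation}\label{Lax}
\Psi_n^{t+1}=\Psi_n^t+B_{n+1}^t\Psi_{n+1}^t,\qquad
(x-\lambda_t)\Psi_n^t=A_n^t\Psi_n^{t+1}+\Psi_{n-1}^{t+1}.
\end{equation}
We call the solution $A_n^t=-\mu_t^{-1}$, $B_n^t=-\mu_t$ the vacuum.

Define $\Pi_t(z)$ for $t\in\mathbb{Z}$ by $\Pi_0=1$ and
$\Pi_{t+1}=(1-\mu_tz)\Pi_t$. Kajiwara and Mukaihira \cite{KM} proved that
\begin{equation}\label{AB}
A_n^t=-\mu_t^{-1}\frac{\tau_n^t\tau_{n+1}^{t+1}}{\tau_n^{t+1}\tau_{n+1}^t},
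\qquad
B_n^t=-\mu_t\frac{\tau_{n-1}^{t+1}\tau_{n+1}^t}{\tau_n^t\tau_n^{t+1}}
\end{equation}
solve (\ref{dTL}) when $\tau_n^t$ is the Casorati determinant
\begin{equation}\label{tau}
\tau_n^t=\det\bigl(\varphi_i^t(n+j-1)\bigr)_{i,j=1}^N,\qquad
\varphi_i^t(n)=p_i^n\Pi_t(p_i)+c_ip_i^{-n}\Pi_t(p_i^{-1}).
\end{equation}
Similar formulae were later found for other non-autonomous lattices
\cite{KO,SZZ}. These works produce solutions, but do not say what
distinguishes them from all the other solutions.

The closest results in that direction concern continuous time. Two solutions
of the Toda lattice coincide if they agree exactly at one site during a time
interval \cite{KT2}. A solution which decays superexponentially in space at
two times is trivial \cite{AT}. For data decaying rapidly in space, the
solitons and the radiation are described by the long-time asymptotics
\cite{KT1}. For equations of KdV type, multi-solitons have been characterized
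by a non-dispersion condition, which concerns the whole line at all large
times \cite{Fr}.

Our aim is to show that the solutions (\ref{AB}), (\ref{tau}) can be
recognized from the values of the fields at one site, with no decay in space,
and to find the exact rate of relaxation that is required. As far as we know,
the results are new also for constant $\lambda_t$.

\section{Characterization of the soliton solutions}
Throughout, the steps are arbitrary subject to
\begin{equation}\label{steps}
\mu_t>0,\qquad \mu_*:=\sup_t\mu_t<1,\qquad
s_t\to\pm\infty\quad(t\to\pm\infty),
\end{equation}
where the elapsed time $s_t$ is defined by $s_0=0$, $s_{t+1}=s_t+\mu_t$. In
particular $\mu_t$ may tend to zero. By an \emph{$N$-soliton solution} we
mean (\ref{AB}), (\ref{tau}) with real $c_i\neq0$ and distinct real $p_i$
such that $|p_i|>1$ and $\mu_tp_i<1$ for all $t$. For $N=0$ it is the vacuum.

Put $\alpha_n^t=-A_n^t$ and $\beta_n^t=-B_n^t$. We call a solution
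\emph{regular} if the following hold for each $t$:
\begin{enumerate}
\item[(R1)] $\alpha_n^t,\beta_n^t>0$, and $\alpha_n^t$, $1/\alpha_n^t$,
$\beta_n^t$ are bounded in $n$;
\item[(R2)] $\sup_n\prod_{k=n}^{n+m-1}\beta_{k+1}^t/\alpha_k^t<1$ for some
$m\geq1$.
\end{enumerate}
Condition (R2) selects the branch of the vacuum, on which
$\beta/\alpha=\mu_t^2<1$. Every solution with negative fields which tends to
the vacuum as $n\to\pm\infty$ is regular. This covers the $N$-soliton
solutions whose $\tau_n^t$ has constant sign. The deviation from the vacuum
at a fixed site $n$ is measured by
\[
d_t=|1+\mu_tA_n^t|+|\mu_t+B_n^t|,\qquad E(s)=\sum_{t:\,s_t\geq s}d_t .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For a regular solution of (\ref{dTL}) the following are equivalent.
\begin{enumerate}
\item[(a)] It is an $N$-soliton solution for some $N\geq0$.
\item[(b)] At every site, $d_t\leq C\mu_te^{-c|s_t|}$ for some $C,c>0$ and
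all $t$.
\item[(c)] At one site, $\sum_{t\in\mathbb{Z}}|s_t|\,d_t<\infty$ and
\begin{equation}\label{log}
\int_1^\infty\frac{\log E(s)}{s^2}\,ds=-\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on an auxiliary function of the spectral parameter. Let $H_t$
be the Jacobi operator
$(H_t\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1}$ on
$\ell^2(\mathbb{Z})$, with
\[
a_n=a_n^t=(\alpha_n^t\beta_{n+1}^t)^{1/2},\qquad
b_n=b_n^t=\lambda_t-\alpha_n^t-\beta_n^t .
\]
Let $\psi^\pm$ be the solutions of $H_t\psi=x\psi$ which are square summable
at $\pm\infty$, and put $r^\pm_{n,t}(x)=a_{n-1}\psi^\pm_{n-1}/\psi^\pm_n$.
With $x=z+z^{-1}$ we define
\[
F_n^t(z)=r^+_{n,t}(x)\quad(|z|<1),\qquad
F_n^t(z)=r^-_{n,t}(x)\quad(|z|>1),
\]
and we write $F^t=F_0^t$. For the vacuum $F_n^t=1/z$. The solution is called
\emph{reflectionless} if $F^0$ continues holomorphically across the unit
circle minus $\{\pm1\}$. This is the usual condition that $H_0$ be
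reflectionless on $(-2,2)$, in the form given to it by Marchenko and by Hur,
McBride and Remling \cite{HMR}.

Decay in the future alone already excludes radiation, and the rate cannot be
improved.

\begin{theorem}\label{thm:future}
If a regular solution satisfies $\sum_{t\geq0}d_t<\infty$ and (\ref{log}) at
one site, then it is reflectionless, and it is a pointwise limit of regular
soliton solutions.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with
$\int_1^\infty\omega(s)s^{-2}ds<\infty$. For every sequence of steps
satisfying (\ref{steps}) there is a regular solution such that, at $n=0$,
\[
\sum_{t\in\mathbb{Z}}|s_t|\,d_t<\infty,\qquad
\sum_{t:\,|s_t|\geq s}d_t\leq Ce^{-\omega(s)}\quad(s\geq0),
\]
and which is not reflectionless. In particular it is not a soliton solution.
\end{theorem}

Since all the notions involved are invariant under shifts of $n$, we take the
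site of observation to be $n=0$. Theorems \ref{thm:main} and \ref{thm:future}
are reduced to two propositions on regular solutions.

\begin{proposition}\label{prop:alg}
If $F^0$ is given on both sides of the unit circle by one rational function,
the solution is an $N$-soliton solution. Every reflectionless solution is a
pointwise limit of regular soliton solutions.
\end{proposition}

\begin{proposition}\label{prop:an}
If $\sum_{t\geq0}d_t<\infty$ and (\ref{log}) holds, the solution is
reflectionless. If moreover $\sum_{t\in\mathbb{Z}}|s_t|d_t<\infty$, then
$F^0$ is rational.
\end{proposition}

These give Theorem \ref{thm:future} and the implication (c)$\Rightarrow$(a).
The implication (b)$\Rightarrow$(c) is clear, because (b) gives
$E(s)\leq Ce^{-cs}$. To prove (a)$\Rightarrow$(b), put
\[
g_t(z)=\frac{1-\mu_tz}{1-\mu_t/z}=1-\mu_t\frac{z-z^{-1}}{1-\mu_t/z},\qquad
G_t(z)=\frac{\Pi_t(z)}{\Pi_t(z^{-1})} .
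\]
Then $g_t(p_i)>0$, the sign of $1-g_t(p_i)$ is that of $p_i$, and
$c\mu_t\leq|1-g_t(p_i)|\leq C\mu_t$. The determinant (\ref{tau}) is a
combination of the $2^N$ products $\prod_ip_i^{\pm n}\Pi_t(p_i^{\pm1})$. The
coefficients are Vandermonde determinants times products of the $c_i$, so
none of them vanishes. Hence, as $t\to+\infty$ or $t\to-\infty$, $\tau_n^t$ is
one of these terms times $1+\eta_n^t$, where
\[
\eta_n^t=O(e^{-c|s_t|}),\qquad
\eta_n^{t+1}-\eta_n^t=O(\mu_te^{-c|s_t|}).
\]
A single term gives the vacuum in (\ref{AB}). Therefore
$1+\mu_tA_n^t$ and $\mu_t+B_n^t$ are $O(\mu_te^{-c|s_t|})$, which is (b).

\begin{remark}
\begin{enumerate}
\item Suppose $\inf\mu_t>0$. If $d_t=O(e^{-|t|/\log|t|})$ at one site, the
solution is an $N$-soliton solution, and so the decay is in fact exponential.
By Theorem \ref{thm:sharp} this fails for the rate
$e^{-|t|/(\log|t|)^{1+\varepsilon}}$, for every $\varepsilon>0$.
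\item By Lemma \ref{lem:cauchy} below, the regular solutions correspond
one-to-one to the bounded Jacobi operators whose spectrum lies below every
$\lambda_t$. Thus steplike, periodic and bounded random initial data are
allowed in Theorems \ref{thm:main} and \ref{thm:future}. Decay in space is a
conclusion of Theorem \ref{thm:main}.
\end{enumerate}
\end{remark}

\section{Proof of Proposition \ref{prop:alg}}
We first recall some standard facts on a bounded Jacobi operator $H$
\cite[Ch.~2]{Te}, omitting the index $t$. Let $m_n^+$ and $m_n^-$ be the
$(n,n)$ entries of the resolvents $(x-\,\cdot\,)^{-1}$ of the restrictions of
$H$ to $[n,\infty)$ and $(-\infty,n]$. Then
\begin{equation}\label{weyl}
r_n^+=\frac1{m_n^+}=x-b_n-a_n^2m_{n+1}^+,\qquad
r_n^-=a_{n-1}^2m_{n-1}^-=\frac{a_{n-1}^2}{x-b_{n-1}-r_{n-1}^-},
\end{equation}
and $r_n^+-r_n^-$ is the reciprocal of the $(n,n)$ entry of $(x-H)^{-1}$.
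Above the spectrum, $r_n^+>r_n^->0$. For nonreal $z$ we have
\begin{equation}\label{sign}
\im F_n(z)/\im z<0,
\end{equation}
and as $z\to0$,
\begin{equation}\label{exp}
\begin{aligned}
F_n(z)&=z^{-1}-b_n+(1-a_n^2)z+O(z^2),\\
a_{n-1}^2/F_n(z^{-1})&=z^{-1}-b_{n-1}+(1-a_{n-2}^2)z+O(z^2).
\end{aligned}
\end{equation}
Conversely, let $b_0\in\mathbb{R}$ and $a_0,a_{-1}>0$, and let $m_1^+$,
$m_{-1}^-$ be the Cauchy transforms of probability measures with bounded
infinite supports. These data determine a unique bounded Jacobi operator.

Put $(D_t\psi)_n=(\alpha_n^t)^{1/2}\psi_n-(\beta_{n+1}^t)^{1/2}\psi_{n+1}$.
By definition $\lambda_t-H_t=D_t^*D_t$, and (\ref{dTL}) is equivalent to
$\lambda_t-H_{t+1}=D_tD_t^*$. Set $\psi_n^t=\kappa_n^t\Psi_n^t$, where
$\kappa^t_{n+1}=a_n^t\kappa_n^t$ and
$\kappa_n^{t+1}=(\alpha_n^t)^{1/2}\kappa_n^t$. Then (\ref{Lax}) becomes
\[
\psi^{t+1}=D_t\psi^t,\qquad(\lambda_t-x)\psi^t=D_t^*\psi^{t+1}.
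\]
Since $D_t$ preserves square summability at either end, (\ref{Lax}) has for
nonreal $x$ two solutions with $\Psi_{n-1}^t/\Psi_n^t=r^\pm_{n,t}$ for all
$n$ and $t$.

\begin{lemma}\label{lem:cauchy}
For a regular solution the $H_t$ are unitarily equivalent, their spectrum
lies below every $\lambda_t$, and
\begin{equation}\label{interp}
\beta_n^t=r^-_{n,t}(\lambda_t)=F_n^t(\mu_t^{-1}),\qquad
\alpha_n^t=r^+_{n,t+1}(\lambda_t)=F_n^{t+1}(\mu_t).
\end{equation}
Conversely, every bounded Jacobi operator $H$ with $\max\sigma(H)<\lambda_t$
for all $t$ is the operator $H_0$ of a unique regular solution.
\end{lemma}
{\it Proof of Lemma \ref{lem:cauchy}:}
Write $D_t=(\alpha^t)^{1/2}(1-X)$. Condition (R2) says that the weighted
shift $X$ has spectral radius less than one. Hence $D_t$ is invertible, and
$D_t^*D_t$ and $D_tD_t^*$ are strictly positive and unitarily equivalent. By
(R1) and (R2), the solution of $D_t\psi=0$ is square summable at $-\infty$,
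and that of $D_t^*\psi=0$ is square summable at $+\infty$. Their ratios give
(\ref{interp}), which also implies uniqueness.

Given $H$, put $\beta_n=r_n^-(\lambda_0)$ and
$\alpha_n=\lambda_0-b_n-\beta_n=1/m_n^-(\lambda_0)$. Then (R1) holds and
$\lambda_0-H=D_0^*D_0$. The product in (R2) equals
$(\psi^-_n/\psi^-_{n+m})^2$. Here $\psi^-_n/\psi^-_{n+m}$ is $a_{n+m-1}$
times the $(n,n+m-1)$ entry of the resolvent at $\lambda_0$ of $H$ restricted
to $(-\infty,n+m-1]$. This entry tends to zero as $m\to\infty$, uniformly in
$n$, because $(\lambda_0-x)^{-1}$ is a uniform limit of polynomials on
$[-\|H\|,\max\sigma(H)]$. So (R2) holds. We put $H_1=\lambda_0-D_0D_0^*$ and
iterate. For the backward step we take $\alpha_n=r_n^+(\lambda_{-1})$ and
$\beta_{n+1}=\lambda_{-1}-b_n-\alpha_n$, and argue in the same way with
$\psi^+$. $\square$

\medskip
Let $\Psi$ be the solution of (\ref{Lax}) with $\Psi_0^0=1$ and
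$\Psi_{-1}^0=F^0(z)$, and write
\[
\Psi_n^t=z^n\,\Pi_t(z)\,Q_n^t(z).
\]

\begin{lemma}\label{lem:Q}
Each $Q_n^t$ is a linear combination of $1$ and $F^0$, whose coefficients are
rational functions with poles only at the points $0,\infty,\mu_j^{\pm1}$. At
these points $Q_n^t$ is holomorphic. Moreover $Q_n^t(0)=1$, the number
$q_n^t=Q_n^t(\infty)$ is nonzero, and
\begin{equation}\label{ABq}
A_n^t=-\mu_t^{-1}q_n^t/q_n^{t+1},\qquad B_n^t=-\mu_tq_{n-1}^{t+1}/q_n^t .
\end{equation}
\end{lemma}
{\it Proof of Lemma \ref{lem:Q}:}
The first assertion follows from (\ref{Lax}), since
$x-\lambda_t=-\mu_t^{-1}(1-\mu_tz)(1-\mu_t/z)$. The same equations and
$\Psi_{n-1}^t/\Psi_n^t=F_n^t$ give
\begin{gather*}
Q_{n-1}^t=zF_n^t\,Q_n^t,\\
Q_n^{t+1}=\frac{z(F_{n+1}^t-\beta_{n+1}^t)}{1-\mu_tz}\,Q_{n+1}^t,\qquad
Q_n^t=\frac{z(F_n^{t+1}-\alpha_n^t)}{1-z/\mu_t}\,Q_n^{t+1}.
\end{gather*}
The factor $zF_n^t$ is holomorphic and nonzero at all the listed points. The
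other two factors are holomorphic there by (\ref{interp}). All three equal
$1$ at $z=0$. At $z=\infty$ the last two equal $\beta_{n+1}^t/\mu_t$ and
$\mu_t\alpha_n^t$. Induction from $Q_0^0=1$ proves the lemma. $\square$

\medskip
Now suppose that $F=F^0$ is rational. We identify the solution through
conditions linking the wave function at $p_i$ and $p_i^{-1}$, as in Date's
direct method \cite{Da}. By (\ref{exp}), $zF=P_{-1}/P_0$ with coprime real
polynomials of the same degree $N$ and with constant terms $1$. By Lemma
\ref{lem:Q},
\[
P_0Q_n^t=\sum_{k=0}^NP_{n,k}^tz^k
\]
is a polynomial, with $P_{n,0}^t=1$ and with $P_{n,N}^t$ equal to a fixed
nonzero multiple of $q_n^t$.

The Laurent polynomial
\[
W(z)=P_0(z)P_0(z^{-1})\bigl(F(z)-F(z^{-1})\bigr)=-W(z^{-1})
\]
has extreme powers $z^{\pm(N+1)}$. Its $2N+2$ zeros are the points where
$F(z)=F(z^{-1})$ in the Riemann sphere. By the open mapping theorem
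(\ref{sign}) holds for all nonreal $z$, so these zeros are real. By
(\ref{sign}) again, $F$ and $-1/F$ have negative derivatives at the real
points where they are finite. Hence $F(z)-F(z^{-1})$, or at a pole the same
difference for $-1/F$, has nonzero derivative at each zero of $W$. The zeros
are thus simple. They are $\pm1$ and $p_i^{\pm1}$, with $N$ distinct real
$p_i$ such that $|p_i|>1$. Since $r^+>r^-$ for $x\geq\lambda_t$, we have
$\mu_tp_i<1$.

The solutions $P_0\Psi$ of (\ref{Lax}) at $z=p_i$ and $z=p_i^{-1}$ belong to
the same value of $x$, which differs from every $\lambda_t$. Their values at
$t=0$, $n=-1,0$ are nonzero proportional real vectors. Hence
$(P_0\Psi_n^t)(p_i)+c_i(P_0\Psi_n^t)(p_i^{-1})=0$ for all $n,t$, with some
real $c_i\neq0$. In the notation (\ref{tau}) this reads
\[
\sum_{k=0}^NP_{n,k}^t\,\varphi_i^t(n+k)=0,\qquad i=1,\ldots,N .
\]
For fixed $t$ this is a recurrence of order $N$ with nonzero extreme
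coefficients. Its solutions $\varphi_1^t,\ldots,\varphi_N^t$ are independent,
since the numbers $p_i^{\pm1}$ are distinct. Their Casorati determinant
$\tau_n^t$ therefore never vanishes, and Cramer's rule gives
$P_{n,N}^t=(-1)^N\tau_n^t/\tau_{n+1}^t$. Substituting this in (\ref{ABq}) we
obtain (\ref{AB}), which proves the first assertion.

Suppose next that the solution is only reflectionless. We follow Marchenko's
idea of discretizing the representing measure, see \cite{HMR}. Let
$\Lambda=\max\sigma(H_0)$. By (\ref{sign}) and (\ref{exp}),
\[
F^0(z)=\frac1z+\int\frac{d\nu(y)}{z-y},
\]
where $\nu$ is a finite positive measure on the set of real $y\neq0$ with
$-\|H_0\|\leq y+y^{-1}\leq\Lambda$. For $|z|<1$ it follows that
\[
r^+_0-r^-_0=(z^{-1}-z)\bigl(1-I(x)\bigr),\qquad
I(x)=\int\frac{d\nu(y)}{xy-y^2-1}.
\]
Thus $I<1$ on $(\Lambda,\infty)$, and $I(\Lambda)\leq1$ by monotone
convergence. In particular $\nu$ has no mass where $y+y^{-1}=\Lambda$. Remove
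the part of $\nu$ where $y+y^{-1}>\Lambda-1/k$, multiply the rest by $1-1/k$,
and discretize it on its support. This gives finitely supported measures
$\nu_k\to\nu$ with $I_k(\Lambda)<1$.

Each $\nu_k$ defines a rational function $F$ and hence a Jacobi operator
$H^{(k)}$. For this operator $r_0^\pm$ have no poles on $(\Lambda,\infty)$,
and $r^+_0-r^-_0$ is increasing and positive there. So
$\max\sigma(H^{(k)})\leq\Lambda$. By Lemma \ref{lem:cauchy} and the first
assertion, $H^{(k)}$ generates a regular soliton solution. The half-line
spectral measures have uniformly bounded supports and converge weakly. Hence
the $H^{(k)}$ are uniformly bounded and converge entrywise to $H_0$. By
polynomial approximation of the resolvents, each step in the construction of
Lemma \ref{lem:cauchy} preserves this convergence. The soliton solutions
therefore converge pointwise to the given one, and Proposition
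\ref{prop:alg} is proved.

\section{Proof of Proposition \ref{prop:an}}
The idea is to read (\ref{Lax}) as a scattering problem in $t$ at the fixed
site. Write $\alpha_t=\alpha_0^t$ and $\beta_t=\beta_0^t$. By (\ref{Lax}) the
vector $(\Psi_{-1}^t,\Psi_0^t)^T$ is carried from $t$ to $t+1$ by
\[
M_t=\begin{pmatrix}1&-\beta_t\\
1/\alpha_t&(\lambda_t-x-\beta_t)/\alpha_t\end{pmatrix},\qquad
\det M_t=\frac{\lambda_t-x}{\alpha_t},
\]
which involves the observed fields only. Consequently
\begin{equation}\label{mob}
F^{t+1}=\frac{\alpha_t(F^t-\beta_t)}{F^t-\beta_t+\lambda_t-x},\qquad
F^t=\beta_t+\frac{(x-\lambda_t)F^{t+1}}{F^{t+1}-\alpha_t}.
\end{equation}
If $F^0$ continues meromorphically across the circle minus $\{\pm1\}$, then
so does every $F^t$. By (\ref{sign}) and the open mapping theorem, such a
continuation has no nonreal poles. The same holds for shifts in $n$, by
(\ref{weyl}).

For $k\geq0$ put
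\[
K_k=\frac{\operatorname{adj}M_k}{1-\mu_k/z},\qquad
K_k^0=\frac1{1-\mu_k/z}\begin{pmatrix}1-\mu_kx&\mu_k\\-\mu_k&1\end{pmatrix},
\]
and let $\xi^k=(F^k,1)^T$ and $v(z)=(1,z)^T$. Then $K_k\xi^{k+1}$ is parallel
to $\xi^k$, and
\[
K_k^0v(z)=v(z),\qquad K_k^0v(z^{-1})=g_k(z)v(z^{-1}).
\]
Assume $\sum_{k\geq0}d_k<\infty$. Then $\inf_{k\ge0}\mu_k\alpha_k>0$, so
$|1/\alpha_k-\mu_k|\leq C\mu_kd_k$. Hence $\Delta_k=K_k-K_k^0$ satisfies
\begin{equation}\label{pert}
\|\Delta_k\|\leq Cd_k
\end{equation}
locally uniformly for $z\notin[0,\mu_*]$. For $z=\rho e^{i\theta}$ a direct
computation gives
\begin{equation}\label{modg}
1-|g_k(z)|^2=\frac{\mu_k(\rho-\rho^{-1})
\bigl(2\cos\theta-\mu_k(\rho+\rho^{-1})\bigr)}{|1-\mu_k/z|^2}.
\end{equation}
Thus $|g_k|=1$ on the unit circle, and $1-|g_k|^2\geq c(z)\mu_k$ with
$c(z)>0$ on the open set
\[
U=\{\rho>1,\ 2\cos\theta>\mu_*(\rho+\rho^{-1})\}\cup
\{0<\rho<1,\ \cos\theta<0\}.
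\]
Note that $U$ touches the circle from outside along one arc and from inside
along another, and that it contains $(1,\mu_*^{-1}]$ and $(-1,0)$. We write
$K_{t,T}=K_tK_{t+1}\cdots K_{T-1}$, and similarly $K^0_{t,T}$. The first part
of the next lemma is asymptotic integration in the manner of \cite{BL}.

\begin{lemma}\label{lem:jost}
The limit $f^t=\lim_{T\to\infty}K_{t,T}v(z)$ exists on
$V=(U\cup\{|z|=1\})\setminus\{\pm1\}$, and on compact subsets of $V$
\begin{equation}\label{approx}
\|f^t-K_{t,T}v(z)\|\leq CE(s_T),\qquad T\geq t\geq0 .
\end{equation}
For nonreal $z\in U$ we have $\det(\xi^t,f^t)=0$. If
$\sum_{k\geq0}s_kd_k<\infty$, then $f^t\to v$ as $t\to\infty$, uniformly on
$Z=(1,\mu_*^{-1}]\cup(-1,-\varepsilon]$ for each $\varepsilon\in(0,1)$.
\end{lemma}
{\it Proof of Lemma \ref{lem:jost}:}
Let $P$ be the projection onto $v(z^{-1})$ along $v(z)$. Then
\begin{equation}\label{free}
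K^0_{t,T}=1+(g_t\cdots g_{T-1}-1)P,
\end{equation}
which is uniformly bounded on compact subsets of $V$. We expand
\begin{equation}\label{dyson}
K_{t,T}=K^0_{t,T}+\sum_{j\geq1}\ \sum_{t\leq k_1<\cdots<k_j<T}
K^0_{t,k_1}\Delta_{k_1}K^0_{k_1+1,k_2}\cdots\Delta_{k_j}K^0_{k_j+1,T}.
\end{equation}
With (\ref{pert}) this gives $\|K_{t,T}\|\leq C$ and
$\|K_{t,T}-K^0_{t,T}\|\leq CE(s_t)$. Since
$K_{t,T+1}v-K_{t,T}v=K_{t,T}\Delta_Tv$, we obtain (\ref{approx}).

Let $z\in U$ be nonreal. Since $s_T\to\infty$, we have
$K^0_{L,T}v(z^{-1})\to0$ for every $L$. Writing $K_{t,T}=K_{t,L}K_{L,T}$, we
find $\limsup_T\|K_{t,T}v(z^{-1})\|\leq CE(s_L)$ for every $L\geq t$. So
$K_{t,T}v(z^{-1})\to0$. Now $\xi^T$ is parallel to $v(z)+\gamma_Tv(z^{-1})$,
where
\[
\gamma_T=\frac{z(1-zF^T)}{F^T-z}.
\]
By (\ref{sign}), $|F^T-z|\geq|\im z|$, so $\gamma_T$ is bounded in $T$.
Letting $T\to\infty$ in
$\det\bigl(\xi^t,K_{t,T}(v(z)+\gamma_Tv(z^{-1}))\bigr)=0$ gives
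$\det(\xi^t,f^t)=0$.

On $Z$ we have $\|P\|\leq C/|z-z^{-1}|$, $|g_k|\leq1$ and
$|g_k-1|\leq C\mu_k|z-z^{-1}|$. Hence (\ref{free}) gives
$\|K^0_{t,T}\|\leq C(1+s_T)$ uniformly on $Z$. Apply (\ref{dyson}) to $v(z)$,
which is fixed by the last factor of each term. We obtain
\[
\|f^t-v\|\leq C\Bigl(\exp\Bigl(C\sum_{k\geq t}(1+s_k)d_k\Bigr)-1\Bigr),
\]
and the last assertion follows. $\square$

\medskip
The lemma identifies $F^0$ with the ratio of the components of $f^0$ near one
arc from outside and near another from inside. To spread these identities
along the circle we use the following theorem.

\medskip\noindent
\textbf{Beurling's quasianalyticity theorem} \cite[VII.B.5]{Ko}.
{\it Let $J$ be a bounded interval, $h>0$ and $\varphi\in L^2(J)$. Suppose
that for each large $u$ there is a holomorphic function $\varphi_u$ on
$J+i(0,h)$, with $|\varphi_u|\leq e^u$, whose boundary values satisfy
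$\|\varphi-\varphi_u\|_{L^2(J)}\leq e^{-m(u)}$. Suppose that $m$ is
nondecreasing and $\int^\infty m(u)u^{-2}du=\infty$. If $\varphi$ vanishes on
a set of positive measure, then $\varphi=0$ almost everywhere.}

\medskip
By reflection, the same holds for the rectangle $J-i(0,h)$. Take
$J=(\delta,\pi-\delta)$ with $0<\delta<\arccos\mu_*$. Put $z=e^{i\zeta}$,
with $\zeta$ in one of the two rectangles $J\pm i(0,1)$. By (\ref{sign}) the
vector $\hat\xi=\xi^0/(F^0-i)$ is bounded and holomorphic there, so it has
boundary values almost everywhere on $J$. Define
\[
W_T=\det(\hat\xi,K_{0,T}v)\ \text{ in the rectangle},\qquad
\varphi=\det(\hat\xi,f^0)\ \text{ on }J .
\]
Since $\|K_k\|\leq1+C\mu_k+Cd_k$, we have $|W_T|\leq Ce^{Cs_T}$. By
(\ref{approx}), $|\varphi-W_T|\leq CE(s_T)$ on $J$. Given a large $u$, choose
the largest $T$ with $Ce^{Cs_T}\leq e^u$. Then $s_T\geq cu$, so we may take
$m(u)=-\log E(cu)-C$. The integral in Beurling's theorem diverges by
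(\ref{log}).

By (\ref{approx}), $f^0$ is continuous on compact subsets of $V$. Lemma
\ref{lem:jost} therefore shows that $\varphi=0$ almost everywhere on
$(\pi/2,\pi-\delta)$ for the inner rectangle, and on $(\delta,\arccos\mu_*)$
for the outer one. By Beurling's theorem, $\varphi=0$ almost everywhere on
$J$ in both cases.

On the arc we have $f^0=K_{0,t}f^t\neq0$, because $K_{0,t}$ is invertible
there and $f^t\to v$. The inner and outer boundary values of $\hat\xi$ are
thus parallel to the same nonzero vector. Both satisfy
$\hat\xi_1-i\hat\xi_2=1$, so they are equal almost everywhere. By Morera's
theorem the bounded function $\hat\xi_2=1/(F^0-i)$ continues holomorphically
across the arc. Since $\delta$ is arbitrarily small and
$F^0(\bar z)=\overline{F^0(z)}$, the solution is reflectionless.

Assume now that $\sum_{t\in\mathbb{Z}}|s_t|d_t<\infty$, and choose
$\varepsilon$ with $\varepsilon+\varepsilon^{-1}>\|H_0\|$. For large $t$ both
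components of $f^t$ are nonzero on $Z$, and $f^t$ is holomorphic on $U$. So
$F^t=f_1^t/f_2^t$ is holomorphic and nonzero near $Z$. The spectrum lies in
$[-\|H_0\|,\mu_*+\mu_*^{-1}]$ by Lemma \ref{lem:cauchy}. Hence, for large
$t$,
\[
r^-_{0,t}\text{ is holomorphic on }(2,\infty),\qquad
r^+_{0,t}\text{ is holomorphic on }(-\infty,-2).
\]

The past is treated by the same lemma. Let $S$ be the matrix which exchanges
the two coordinates, and put
\[
\tilde K_k=\frac{SM_{-k-1}S}{1-\mu_{-k-1}/z},\qquad
\tilde F^k(z)=\frac1{F^{-k}(z^{-1})}.
\]
For the vacuum, $\tilde K_k$ is the matrix $K^0$ with the step $\mu_{-k-1}$,
and (\ref{pert}) holds with $d_{-k-1}$. The function $\tilde F^k$ satisfies
(\ref{sign}), and $\tilde K_k(\tilde F^{k+1},1)^T$ is parallel to
$(\tilde F^k,1)^T$. Nothing else was used in Lemma \ref{lem:jost}. So
$\tilde F^k$ is holomorphic and nonzero near $Z$ for large $k$. Hence, for
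large negative $t$,
\[
r^+_{0,t}\text{ is holomorphic on }(2,\infty),\qquad
r^-_{0,t}\text{ is holomorphic on }(-\infty,-2).
\]

By (\ref{weyl}), the functions $r^\pm$ and $r^\pm-x$ are strictly monotone
between consecutive real poles. By (\ref{mob}), the property of being
meromorphic with finitely many poles on a given interval therefore passes
from $t$ to $t\pm1$. It follows that $F^0$ is holomorphic outside a finite
subset of $\mathbb{R}$. The measure in the Herglotz representation of $-F^0$
then has finite support, so $F^0$ is rational. This proves Proposition
\ref{prop:an}, and with it Theorems \ref{thm:main} and \ref{thm:future}.

\section{Proof of Theorem \ref{thm:sharp}}
We give $F^0$ a small and very smooth jump across one arc. Put
\[
\omega_1(s)=\omega(s)-\omega(0)+\sqrt s,\qquad \Omega=54\,\omega_1 .
\]
These functions are concave and vanish at $0$, so they are subadditive. The
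series $f=\sum f_kz^k$ on the unit circle with real coefficients and with
$\|f\|=\sum|f_k|e^{\Omega(|k|)}<\infty$ therefore form a Banach algebra
$\mathcal{A}$.

\begin{lemma}\label{lem:hankel}
Let $R\in\mathcal{A}$ vanish for $\cos\theta\geq-1/2$. Let $G$ be a product
of finitely many $g_j$, and let $s$ be the sum of the corresponding $\mu_j$.
Then
\[
\sum_{m\geq-3}\Bigl|\int_0^{2\pi}R\,G\,z^m\,d\theta\Bigr|
\leq C\|R\|e^{-\omega_1(s)} .
\]
\end{lemma}
{\it Proof of Lemma \ref{lem:hankel}:}
Put $L=\lceil s/9\rceil+m+3$ and $R_L=\sum_{|k|\leq L}R_kz^k$. On the circle
$|R-R_L|\leq\|R\|e^{-\Omega(L)}$. Up to an error of this order, the integral
equals $\int R_LGz^{m-1}dz/i$ over the arc $\cos\theta\leq-1/2$. We move the
contour to the chord $\re z=-1/2$.

The polynomial $z^LR_L$ is bounded by $\|R\|$ on the circle, and by
$\|R\|e^{-\Omega(L)}$ on the arc $\cos\theta\geq-1/2$. This arc has harmonic
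measure $1/3$ at each point of the chord. So
$|z^LR_L|\leq\|R\|e^{-\Omega(L)/3}$ on the chord. There $1/2\leq\rho\leq1$,
and (\ref{modg}) gives
\[
1-|g_j|^2\geq\frac{\mu_j(\rho^{-1}-\rho)}9\geq\frac{2\mu_j}9\log\frac1\rho .
\]
Hence $|G|\leq\rho^{s/9}$ and $|Gz^{m-1-L}|\leq\rho^{-5}\leq32$. The integral
is thus at most $C\|R\|e^{-\Omega(L)/3}$. By monotonicity and concavity,
$\Omega(L)/3\geq\omega_1(s)+9\sqrt{m+3}$. Summing over $m$ proves the lemma.
$\square$

\medskip
The function $\Omega(s)/s$ is decreasing and
$\int_1^\infty\Omega(s)s^{-2}ds<\infty$. By Ingham's theorem \cite{In}, every
interval then supports a nonzero continuous function whose Fourier transform
is $O(e^{-2\Omega(|k|)})$. Take such a function $\chi_0$ supported in
$2\pi/3<\theta<\pi$, and put
\[
\chi(z)=\chi_0(z)+\overline{\chi_0(\bar z)},\qquad
\phi=(z^{-1}-z)\chi=\sum\phi_kz^k .
\]
Then $\chi,\phi\in\mathcal{A}$. We scale $\chi_0$ so that
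$\sum|k\phi_k|e^{\Omega(|k|)}\leq1/2$, and define
\[
F_{\rm in}=z^{-1}+\sum_{k\geq0}\phi_kz^k\quad(|z|\leq1),\qquad
F_{\rm out}=z^{-1}-\sum_{k<0}\phi_kz^k\quad(|z|\geq1).
\]
The inequality $|\sin k\theta|\leq|k\sin\theta|$ shows that
$\im F/\im z^{-1}\in[1/2,3/2]$ for both functions. They therefore define
$r_0^+$ and $r_0^-$ of a bounded Jacobi operator $H_0$. Put
\begin{gather*}
y=\frac{F_{\rm in}(z)-F_{\rm in}(z^{-1})}{z^{-1}-z},\qquad
\tilde y=\frac{F_{\rm out}(z)-F_{\rm out}(z^{-1})}{z^{-1}-z},\\
w=\frac{F_{\rm in}(z)-F_{\rm out}(z^{-1})}{z^{-1}-z}
=1+\frac{z}{1-z^2}\sum_k\phi_kz^{|k|}.
\end{gather*}
Since $\phi(\pm1)=0$, the sums of $\phi_k$ over even and over odd $k$ vanish.
So in the last sum we may replace $z^{|k|}$ by $z^{|k|}-1$ for even $k$, and
by $z^{|k|}-z$ for odd $k$. Dividing term by term, we see that $y$,
$\tilde y$ and $w$ are within distance $1/2$ of $1$ in $\mathcal{A}$, and
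that $w$ contains no negative powers. In particular $r_0^+\neq r_0^-$ off
$[-2,2]$, so $\sigma(H_0)=[-2,2]$. By Lemma \ref{lem:cauchy}, $H_0$ generates
a regular solution. It is not reflectionless, since
$F_{\rm in}-F_{\rm out}=\phi\neq0$.

It remains to estimate $d_t$. We use the Hardy space form of the Marchenko
equation, as in \cite{VY}. Splitting the series of $\log y$ and
$\log\tilde y$, we write
\[
y=\frac1{o(z)o(z^{-1})},\qquad
\tilde y=\frac1{\tilde o(z)\tilde o(z^{-1})},
\]
where $o^{\pm1}$ and $\tilde o^{\pm1}$ belong to $\mathcal{A}$ and contain no
negative powers. On the circle, the inner and outer boundary values of $\Psi$
at $z$ and $z^{-1}$ solve (\ref{Lax}) with the same $x$. Comparing them at
$t=0$, $n=-1,0$ gives
\begin{align*}
y\,\Psi_{\rm out}(z^{-1})&=w(z)\Psi_{\rm in}(z^{-1})
+\chi(z^{-1})\Psi_{\rm in}(z),\\
\tilde y\,\Psi_{\rm in}(z)&=w(z)\Psi_{\rm out}(z)
-\chi(z)\Psi_{\rm out}(z^{-1}).
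\end{align*}
For $|z|<1$ put $u_n^t(z)=o(z)Q_n^t(z)$ and
$\tilde u_n^t(z)=\tilde o(z)Q_n^t(z^{-1})$. By Lemma \ref{lem:Q} these belong
to the Hardy space $H^\infty$. Dividing the two identities by
$w\,o\,y\,z^{-n}\Pi_t(z^{-1})$ and $w\,\tilde o\,\tilde y\,z^n\Pi_t(z)$
respectively, we obtain
\begin{equation}\label{march}
\begin{aligned}
u_n^t(z^{-1})+R\,z^{2n}G_t\,u_n^t(z)&\in H^\infty,&
R&=\frac{\chi(z^{-1})o(z^{-1})}{w(z)o(z)},\\
\tilde u_n^t(z^{-1})+\tilde R\,z^{-2n}G_t^{-1}\,\tilde u_n^t(z)&\in H^\infty,&
\tilde R&=-\frac{\chi(z)\tilde o(z^{-1})}{w(z)\tilde o(z)}.
\end{aligned}
\end{equation}
Both $R$ and $\tilde R$ satisfy the hypothesis of Lemma \ref{lem:hankel}. Put
$\eta=e^{-\omega_1(|s_t|)}$.

Let $t>0$ be large and $|n|\leq2$. By Lemma \ref{lem:hankel}, the part of
$Rz^{2n}G_t$ with negative powers has supremum norm $O(\eta)$. Taking the
part with negative powers in the first line of (\ref{march}), we get
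$\|u-u(0)\|_2\leq C\eta\|u\|_2$ for $u=u_n^t$. Hence
$u(z)/u(0)=1+O(\eta|z|)$ for $|z|\leq\mu_*$. Since $u_n^t(0)=o(0)$ does not
depend on $n$,
\[
zF_n^t(z)=u^t_{n-1}(z)/u^t_n(z)=1+O(\eta|z|),\qquad n=-1,0 .
\]
We use this at time $t+1$. For $n=0$ it gives, with (\ref{interp}),
$\mu_t\alpha_t=1+O(\mu_t\eta)$. For $n=-1$ it gives, with (\ref{exp}) and
Cauchy's estimates, $\alpha_t\beta_t=(a_{-1}^{t+1})^2=1+O(\eta)$. Therefore
$d_t=O(\mu_t\eta)$.

Let $t<0$ with $|t|$ large. Now $G_t^{-1}=g_t\cdots g_{-1}$, so the same
argument applies to the second line of (\ref{march}). It gives, for
$|z|\leq\mu_*$,
\[
F_n^t(z^{-1})=z\,\tilde u^t_{n-1}(z)/\tilde u^t_n(z)
=(a_{n-1}^t)^2z\,\bigl(1+O(\eta)\bigr),\qquad n=0,1 .
\]
For $n=1$ we deduce from (\ref{exp}) that $b_0^t=O(\eta)$ and
$(a_{-1}^t)^2=1+O(\eta)$. For $n=0$ we then get from (\ref{interp}) that
$\beta_t=\mu_t(1+O(\eta))$. Hence
$\alpha_t=\lambda_t-b_0^t-\beta_t=\mu_t^{-1}+O(\eta)$, and again
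$d_t=O(\mu_t\eta)$.

We have shown that $d_t\leq C\mu_t\exp\bigl(-\omega(|s_t|)-|s_t|^{1/2}\bigr)$
for all $t$. Summation gives both estimates of Theorem \ref{thm:sharp}. By
Theorems \ref{thm:main} and \ref{thm:future} every regular soliton solution
is reflectionless, so the solution constructed here is not one of them. The
proof is complete.

\section{Concluding remarks}
We have turned the Casorati determinant formula of \cite{KM} into a
characterization. Among the regular solutions of (\ref{dTL}), the solitons
are exactly those which relax fast enough at one site, and the logarithmic
integral (\ref{log}) marks the borderline. The reason is that a fixed site is
overtaken by linear waves from both sides, as the two components of the set
$U$ show. Rapid decay then ties each of the two Weyl functions to the same
quasianalytic function on the circle.

The proofs use the sign and the boundedness of the fields, through
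(\ref{sign}), and the positivity of the steps, through (\ref{modg}). We have
not treated complex fields or steps of both signs. The first moment in
condition (c) serves only to make the number of solitons finite, and we do
not claim that it is optimal. It would be interesting to extend the
characterization to solitons on periodic backgrounds and to the
non-autonomous lattices of \cite{KO,SZZ}.

\end{document}
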